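\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Cheng's eigenvalue estimate on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Cheng's upper bounds for the bottom of the spectrum and for the first
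Dirichlet eigenvalue of balls on weighted graphs satisfying the Bakry-\'Emery
condition $\CD(-K,n)$. The constant depends only on $n$, and not on the degrees
or the weights. In contrast with Riemannian manifolds, it has to grow at least
exponentially in $n$. Volume comparison and Yau's Liouville theorem both fail
for this class of graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n$. For an open set
$\Omega\subset M$, let $\mu_1(\Omega)$ be the bottom of the Dirichlet spectrum of
the Laplacian on $\Omega$. In 1975, Cheng \cite{Cheng} showed that a lower bound
on the Ricci curvature limits the size of these numbers.

\begin{thm}[Cheng]\label{thm:cheng}
Suppose that $\mathrm{Ric}\geq -K$ with $K\geq0$. Then every geodesic ball
satisfies $\mu_1(B_R(x))\leq C(n)(K+R^{-2})$, and $\mu_1(M)\leq (n-1)K/4$.
\end{thm}

The theory of manifolds with positive spectrum due to Li and Wang
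\cite{LW01,LW02} starts from this theorem. They describe the ends of $M$ when
$\mu_1(M)/K$ is at or near the top of the permitted range, and their main tool is
an $L^2$ decay estimate for generalized subharmonic functions. Hua and Lu
\cite{HuaLu} carried the decay estimate over to graphs with arbitrary weights.
That estimate involves no curvature, and it does not say how large the bottom of
the spectrum can be under a curvature bound.

In this paper we prove Cheng's theorem for graphs, under the classical
curvature-dimension condition and with a constant that depends on the dimension
alone.

We first fix the setting. A weighted graph $G=(V,E,m,w)$ consists of a connected,
locally finite, simple graph $(V,E)$, a measure $m:V\to(0,\infty)$, and symmetric
weights $w_{xy}$, which are positive on edges and zero otherwise. Put
\[
q(x,y)=\frac{w_{xy}}{m_x},\qquad q(x,A)=\sum_{y\in A}q(x,y),\qquad
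\Deg(x)=q(x,V).
\]
With $\nabla_{xy}f=f(y)-f(x)$, the Laplacian and the Bakry-\'Emery forms are
\begin{gather*}
\Delta f(x)=\sum_yq(x,y)\nabla_{xy}f,\qquad
\Gamma(f,g)(x)=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g,\\
2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).
\end{gather*}
We abbreviate $\Gamma(f)=\Gamma(f,f)$, and likewise for other bilinear forms. The
Laplacian is called normalized if $\Deg\equiv1$. Following \cite{BE,LinYau}, $G$
satisfies $\CD(-K,n)$ if
\begin{equation}\label{eq:cd}
\Gamma_2(f)\geq\frac1n(\Delta f)^2-K\Gamma(f)\quad\text{on }V,
\quad\text{for all }f:V\to\R.
\end{equation}
The condition gets weaker as $K$ or $n$ increases. We always take $K\geq0$ and
$2\leq n<\infty$.

For $\Omega\subset V$, let $\mu_1(\Omega)$ be the infimum of
$\sum\Gamma(f)m/\sum f^2m$ over nonzero functions with finite support in
$\Omega$. We write $\mu_1(G)=\mu_1(V)$, and $\mu_e(G)$ for the bottom of the
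essential spectrum. An end of $G$ is an infinite connected component of the
complement of a finite set. A pseudo metric $\rho$ is \emph{intrinsic} \cite{FLW}
if $\sum_yq(x,y)\rho^2(x,y)\leq1$ for all $x$. Its balls are
$B_R(x)=\{y:\rho(x,y)\leq R\}$. For the normalized Laplacian the combinatorial
distance $d$ is intrinsic.

In place of completeness we assume the following.

\begin{assump}\label{ass}
At least one of these conditions holds:
\begin{enumerate}[(i)]
\item $\sup_x\Deg(x)<\infty$;
\item $\inf_xm_x>0$, and $G$ has an intrinsic metric whose balls are finite.
\end{enumerate}
\end{assump}

Condition (i) covers all finite graphs and all normalized Laplacians. In that
case a multiple of $d$ is an intrinsic metric with finite balls. The assumption
is qualitative, and none of our constants depends on $\sup\Deg$ or $\inf m$.

Our main result is the following.

\begin{thm}\label{thm:main}
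Let $G$ satisfy Assumption~\ref{ass} and $\CD(-K,n)$, and let $\rho$ be an
intrinsic metric with finite balls. Then
\begin{equation}\label{eq:main}
\mu_1(B_R(x))\leq C_n\Big(K+\frac1{R^2}\Big),\qquad x\in V,\ R>0.
\end{equation}
If $G$ is infinite, then
\[
\mu_1(G)\leq\mu_e(G)\leq C_nK,
\]
and $\mu_1(\Pi)\leq C_nK$ for every end $\Pi$. One can take
$C_n=\exp(Cn^7\log^2n)$ with a universal constant $C$.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item In particular, a graph satisfying Assumption~\ref{ass} and $\CD(0,n)$ never
has positive spectrum. To our knowledge this is new even for the normalized
Laplacian of an unweighted graph with unbounded degrees.
\item The dimension must be finite. A biased nearest neighbour walk on $\Z$
satisfies $\CD(0,\infty)$ and has positive spectrum.
\end{enumerate}
\end{rem}

The earlier results in this direction that we know of either change the
curvature condition or need the nonzero jump rates $q(x,y)$ to be bounded below.
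Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{BHLLMY} introduced the
nonlinear condition $\mathrm{CDE}(n,-K)$. On graphs of bounded geometry, their
Li-Yau inequality applied to a positive eigenfunction gives $\mu_1(G)\leq nK$.
Under $\CD(0,n)$, M\"unch \cite{Munch} proved volume doubling for finite graphs,
with a constant depending on the ratio of $\max\Deg$ to the smallest jump rate.
See \cite{PR} for infinite graphs. For graphs of bounded degree satisfying
$\CD(0,\infty)$, Salez \cite{Salez} ruled out expanders, and Guo, Huang and Huang
\cite{GHH} proved volume doubling and the Poincar\'e inequality. The closest
result to \eqref{eq:main} is that of Ding, Liu and Zhou \cite[Theorem~4.7]{DLZ}.
They deduce a bound for the Dirichlet eigenvalues of balls from volume doubling,
under $\CD(K,\infty)$ and uniform bounds on the jump rates, which enter the
constants.

Without such bounds, graphs behave quite differently from manifolds.

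\begin{thm}\label{thm:ex}
\begin{enumerate}[(i)]
\item For every $n\geq10$ there are $K>0$ and an infinite graph with normalized
Laplacian which satisfies $\CD(-K,n)$ and
\[
\mu_1(G)\geq\frac1{15}\,e^{n/32}K.
\]
\item Let $U:[0,\infty)\to\R$ be nondecreasing. There is a graph with $\Deg\leq2$
which satisfies $\CD(0,25)$, carries a nonconstant positive harmonic function,
and has a vertex $x_0$ such that $m(B_R(x_0))\geq U(R)$ for all $R\geq3$ and all
intrinsic metrics.
\end{enumerate}
\end{thm}

Part (i) shows that the constant $(n-1)/4$ of Theorem~\ref{thm:cheng} cannot be
replaced by any polynomial in $n$. We do not determine the exact growth of the
best constant, which lies between $e^{n/32}/15$ and $\exp(Cn^7\log^2n)$.

Part (ii) closes the usual routes to Cheng's estimate. There is no volume bound
to insert into a Brooks type inequality such as \cite[Corollary~1.3]{HuaLu}.
There is also no Cheng-Yau gradient estimate, since its consequence, the
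Liouville theorem of Yau \cite{Yau} for positive harmonic functions, is false.
Bounded harmonic functions, on the other hand, are constant under
$\CD(0,\infty)$ \cite{Hua}. A three-point example in \cite{Munch} had already
shown that a doubling constant cannot depend on $n$ alone.

Our proof uses the failure of the chain rule instead of trying to repair it. It
has two steps. First we show that, on every time scale between $1/\mu_1$ and
$1/K$, the random walk must make jumps that are macroscopic for that scale
(Proposition~\ref{prop:jump}). On a manifold there are no jumps, so this step
alone would bound $\mu_1/K$. Then we show that jumps on different scales give
almost orthogonal directions for the form $\Gamma_2+K\Gamma$. This leads to a
Bessel inequality (Theorem~\ref{thm:bessel}), by which the dimension bounds the
number of scales that carry jumps. That number is about $\log(\mu_1/K)$, which
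explains the exponential constant. For translation invariant operators, Spener,
Weber and Zacher \cite{SWZ1,SWZ2} discovered that long range jumps can destroy
finite dimension, and Theorem~\ref{thm:bessel} can be seen as a quantitative
version of this for general graphs.

We now give some applications. Let $X_t$ be the continuous time random walk
generated by $\Delta$. Let $\zeta_\Omega$ be its exit time from $\Omega$, and put
$T(\Omega)=\sup_{x\in\Omega}\EE_x\zeta_\Omega$. The eigenvalue estimate is valid
for sets of any shape.

\begin{coro}\label{coro:exit}
Let $G$ satisfy Assumption~\ref{ass} and $\CD(-K,n)$. For every nonempty
$\Omega\subset V$,
\[
\frac1{T(\Omega)}\leq\mu_1(\Omega)\leq C_n\Big(K+\frac1{T(\Omega)}\Big).
\]
\end{coro}

For a finite graph, let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the
eigenvalues of $-\Delta$. The next result is the analog of Cheng's theorem for
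closed manifolds.

\begin{coro}\label{coro:finite}
Let $G$ be a finite graph satisfying $\CD(-K,n)$. Let $\rho$ be an intrinsic
metric with diameter $D>0$ and jump size $s=\max_{x\sim y}\rho(x,y)$. Then
\[
\lambda_k\leq 50\,C_n\Big(K+\frac{k^2}{D^2}\Big),\qquad 1\leq k\leq\frac D{2s}.
\]
\end{coro}

Thus, for the normalized Laplacian, $\CD(0,n)$ excludes expander families whose
diameters tend to infinity, whatever their degrees. For bounded degrees this is
contained in \cite{Munch,Salez}.

Finally, let $t_{\rm mix}$ be the first time at which the law of $X_t$ is within
total variation distance $1/4$ of equilibrium from every starting point. Let
$D_\Gamma=\max\{f(x)-f(y):x,y\in V,\ \Gamma(f)\leq1\}$ be the diameter used in
\cite{LMP}.

\begin{coro}\label{coro:mix}
On a finite graph with at least two vertices satisfying $\CD(0,n)$,
\[
\frac{\log2}{\lambda_1}\leq t_{\rm mix}\leq2D_\Gamma^2\leq\frac{16\,C_n}{\lambda_1}.
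\]
\end{coro}

The first two inequalities are standard. The third makes the three quantities
comparable up to a factor depending only on $n$.

Section~\ref{sec:calc} collects the semigroup estimates that we need. The Bessel
inequality is proved in Section~\ref{sec:bessel}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:app} contains the proofs of the
corollaries, and Section~\ref{sec:ex} the examples. The letter $C$ denotes
universal constants whose value can vary.

\section{Calculus on graphs}\label{sec:calc}

In Sections~\ref{sec:calc}--\ref{sec:proof}, $G$ satisfies Assumption~\ref{ass}
and $\CD(-K,n)$. Put
\[
\cB(f,g)=\Gamma_2(f,g)+K\Gamma(f,g).
\]
Then \eqref{eq:cd} reads $(\Delta f)^2\leq n\cB(f)$. In particular $\cB$ is
positive semidefinite at every vertex.

We have $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$. Inserting this in the
definition of $\Gamma_2$, we find that if $f(x)=g(x)=0$, then
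\begin{equation}\label{eq:id}
4\Gamma_2(f,g)(x)=\Delta^2(fg)(x)-2\sum_yq(x,y)(f\Delta g+g\Delta f)(y)
+2\Delta f(x)\Delta g(x).
\end{equation}

Let $P_tf(x)=\EE_xf(X_t)$ be the heat semigroup. For bounded $f$ it solves
$\partial_tP_tf=\Delta P_tf$ pointwise.

\begin{lemma}\label{lem:grad}
The walk $X$ does not explode, and for every bounded $f$,
\begin{equation}\label{eq:grad}
\Gamma(P_tf)\leq e^{2Kt}P_t\Gamma(f).
\end{equation}
\end{lemma}

\begin{proof}
Under Assumption~\ref{ass}(i), $\Delta$ is bounded on $\ell^\infty$. So there is
no explosion, and $e^{2Ks}P_s\Gamma(P_{t-s}f)$ has derivative
$2e^{2Ks}P_s\cB(P_{t-s}f)\geq0$ in $s$, as in \cite{LinLiu}.

Under Assumption~\ref{ass}(ii), Hua and Lin
\cite[Theorems~1.1 and~1.2]{HuaLin} proved that $\CD(-K,\infty)$ implies
non-explosion, and \eqref{eq:grad} for finitely supported $f$. For bounded $f$,
apply their result to $\eta_kf$, where $\eta_k=(1-\rho(o,\cdot)/k)_+$ for a fixed
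vertex $o$. Since $\Gamma(\eta_kf)^{1/2}\leq\Gamma(f)^{1/2}+\|f\|_\infty/k$ and
$P_t(\eta_kf)\to P_tf$ pointwise, \eqref{eq:grad} follows as $k\to\infty$.
\end{proof}

We use Dynkin's formula in the following form. Here $(\mathcal F_t)$ is the
filtration of $X$.

\begin{lemma}\label{lem:dynkin}
Let $\sigma\leq\tau$ be bounded stopping times. Let $W(s,x)$ be bounded and $C^1$
in $s$. Suppose that $(\partial_s+\Delta)W(s,X_s)\geq A_s-c$ for
$\sigma\leq s<\tau$, where $A_s\geq0$ and $c\geq 0$ is a constant. Then
\[
\EE\int_\sigma^\tau A_s\,ds\leq
\EE\big[W(\tau,X_\tau)-W(\sigma,X_\sigma)\big]+c\,\EE(\tau-\sigma).
\]
The same holds if $W$ is chosen in an $\mathcal F_\sigma$-measurable way from a
countable, uniformly bounded family.
\end{lemma}

\begin{proof}
Stop the walk at the first time after $\sigma$ at which it lies outside a finite
set, and apply Dynkin's formula conditionally on $\mathcal F_\sigma$. Let the
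finite set increase to $V$. Since $X$ does not explode, the claim follows by
bounded and monotone convergence.
\end{proof}

The following functions vary slowly on the time scale $1/\beta$.

\begin{defi}
For $\beta>0$, let $\cS(\beta)$ be the set of $v:V\to[0,1]$ such that
$|\Delta v|\leq\beta$ and $\Gamma(v)\leq\beta$ on $V$.
\end{defi}

Let $v\in\cS(\beta)$. We record three elementary facts.
\begin{enumerate}[(a)]
\item Let $\Phi:[0,1]\to[0,1]$ satisfy $|\Phi'|\leq a$, with $\Phi'$ being
$b$-Lipschitz. By Taylor's formula, $|\Delta\Phi(v)|\leq(a+b)\beta$ and
$\Gamma(\Phi(v))\leq a^2\beta$.
\item If $\wt v\in\cS(\wt\beta)$ with $\wt\beta\geq\beta$, then
$v\wt v\in\cS(4\wt\beta)$.
\item If $v(x)=0$, then $q(x,\{v\geq1/4\})\leq4\Delta v(x)\leq4\beta$.
\end{enumerate}

The last two lemmas of this section are standard consequences of the curvature
condition, compare \cite{LinLiu,LMP,Munch}.

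\begin{lemma}\label{lem:res}
Let $f:V\to[0,1]$. Then
\begin{equation}\label{eq:rev}
\Gamma(P_tf)\leq\frac1{8t}+\frac K4.
\end{equation}
If $\alpha>0$ and $\alpha\geq2K$, then $u=\alpha\int_0^\infty e^{-\alpha t}P_tf\,dt$
belongs to $\cS(\alpha)$, and $\Delta u=\alpha(u-f)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dynkin} to $W=(P_{t-s}f-\frac12)^2$, and then use
\eqref{eq:grad}. This gives
\[
\frac14\geq2\int_0^tP_s\Gamma(P_{t-s}f)\,ds
\geq2\Gamma(P_tf)\int_0^te^{-2Ks}ds\geq\frac{2t}{1+2Kt}\,\Gamma(P_tf),
\]
which is \eqref{eq:rev}. The equation for $u$ follows from the heat equation, and
it gives $|\Delta u|\leq\alpha$. By Minkowski's inequality and \eqref{eq:rev},
$\Gamma(u)^{1/2}\leq\sqrt{\pi\alpha/8}+\sqrt K/2\leq\sqrt\alpha$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $r\geq0$ satisfy $\Gamma(r)\leq1$ and $r(o)=0$. Let $R>0$, and suppose that
$\Omega=\{r<R\}$ is finite. Then
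\[
\PP_o(\zeta_\Omega>T)\geq\frac12\quad\text{for}\quad T=(2K+144nR^{-2})^{-1}.
\]
\end{lemma}

\begin{proof}
The function $f=(R-r)_+$ has finite support, so $\Delta P_tf=P_t\Delta f$. Also
$\Gamma(f)\leq1$. Let $0<t\leq T$ and $W=e^{2Ks}\Gamma(P_{t-s}f)$. By
\eqref{eq:grad}, $0\leq W\leq e^{2Kt}\leq e$. Moreover
$(\partial_s+\Delta)W\geq\frac2n(P_{t-s}\Delta f)^2$. Lemma~\ref{lem:dynkin} and
Jensen's inequality give $\frac{2t}n(\Delta P_tf)^2\leq e$. Integrating in $t$,
\[
\|P_tf-f\|_\infty\leq3\sqrt{nT}\leq R/4,\qquad 0\leq t\leq T.
\]
Now stop the martingale $P_{T-s}f(X_s)$ at $\theta=\zeta_\Omega\wedge T$. We get
\[
\frac{3R}4\leq P_Tf(o)\leq\EE_of(X_\theta)+\frac R4
\leq R\,\PP_o(\zeta_\Omega>T)+\frac R4.\qedhere
\]
\end{proof}

\section{Jumps on many scales}\label{sec:bessel}

Fix a starting vertex for $X$ and a time $T>0$. A jump from $\{v=0\}$ to
$\{v=1\}$, where $v\in\cS(\beta)$, is macroscopic on the time scale $1/\beta$. To
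count such jumps along a path, we must allow $v$ to change about once in each
period of length $1/\beta$.

\begin{defi}\label{def:sched}
A \emph{$\beta$-schedule} is a countable family $(\sigma_k,\tau_k,v_k)$ with the
following properties.
\begin{enumerate}[(i)]
\item $0\leq\sigma_k\leq\tau_k\leq T$ are stopping times, and the intervals
$I_k=[\sigma_k,\tau_k)$ are pairwise disjoint.
\item $v_k$ is an $\mathcal F_{\sigma_k}$-measurable element of $\cS(\beta)$
taking countably many values, and $v_k(X_s)=0$ for $s\in I_k$.
\item The expected number of nonempty intervals $I_k$ is at most $\beta T$.
\end{enumerate}
The \emph{yield} of the schedule is
\[
p=\frac1{\beta T}\,\EE\sum_k\int_{I_k}q(X_s,\{v_k=1\})\,ds.
\]
\end{defi}

Note that $p\leq1$, since $q(x,\{v=1\})\leq\Delta v(x)$ when $v(x)=0$.

\begin{thm}\label{thm:bessel}
Let $\beta_1,\dots,\beta_N>0$ satisfy $\beta_1\geq K$ and
$\beta_{i+1}\geq2\beta_i$. For each $i$, let $p_i$ be the yield of a
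$\beta_i$-schedule. Then
\[
\sum_{i=1}^Np_i^2\leq Cn.
\]
\end{thm}

With $v\in\cS(\beta)$ we associate the functions
\begin{equation}\label{eq:g}
g=(2v-1)_+^2,\qquad J=\Delta g.
\end{equation}
By (a), $g\in\cS(C\beta)$, so $|J|\leq C\beta$ on $V$. Where $v=0$, the function
$J$ is a weighted rate of macroscopic jumps. The first part of the next lemma
will show that this rate varies slowly along the walk.

\begin{lemma}\label{lem:point}
Let $\wt\beta\geq\beta\geq K$, let $v\in\cS(\beta)$, and let $v(x)=0$. The
following inequalities hold at $x$.
\begin{enumerate}[(i)]
\item $\Delta(J^2)\geq2\Gamma(J)-C\beta^3$.
\item If $\psi\in\cS(\wt\beta)$ vanishes on $\{v\leq1/4\}$, then
\[
\Gamma(\psi)\leq2\beta,\qquad
\Delta\Gamma(\psi)\geq2\cB(\psi)-C\beta\wt\beta.
\]
\item If $\psi\geq0$, $\psi(x)=0$ and $\psi g\equiv0$, then
$\cB(\psi,g)\leq\Gamma(\psi)^{1/2}\Gamma(J)^{1/2}$.
\end{enumerate}
\end{lemma}

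\begin{proof}
(i) Put $\varphi=(2v-1)_+$, so that $\Delta^2(\varphi^2)=\Delta J$. If
$\varphi(y)>0$, then $\Delta\varphi(y)\geq2\Delta v(y)\geq-2\beta$. By (c),
$0\leq\Delta\varphi(x)\leq4\beta$ and $\Gamma(\varphi)(x)\leq2\beta$. Hence
\eqref{eq:id} gives, at $x$,
\[
0\leq4\cB(\varphi)=\Delta J-4\sum_yq(x,y)\varphi(y)\Delta\varphi(y)
+2(\Delta\varphi)^2+4K\Gamma(\varphi)\leq\Delta J+72\beta^2.
\]
Since $0\leq J(x)\leq4\beta$ and $\Delta(J^2)=2J\Delta J+2\Gamma(J)$, the claim
follows.

(ii) By (c), the total jump rate from $x$ to the support of $\psi$ is at most
$4\beta$. So $\Gamma(\psi)\leq2\beta$ and
$|\Gamma(\psi,\Delta\psi)|\leq4\beta\wt\beta$ at $x$. It remains to use
$\Delta\Gamma(\psi)=2\cB(\psi)+2\Gamma(\psi,\Delta\psi)-2K\Gamma(\psi)$.

(iii) Both functions vanish at $x$, and $\psi g\equiv0$. So $\Gamma(\psi,g)(x)=0$,
and \eqref{eq:id} becomes
\[
\Gamma_2(\psi,g)(x)=-\Gamma(\psi,J)(x)-\frac12\sum_yq(x,y)g(y)\Delta\psi(y).
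\]
If $g(y)>0$, then $\psi(y)=0$, and therefore $\Delta\psi(y)\geq0$. Drop the last
sum and apply the Cauchy-Schwarz inequality.
\end{proof}

For a process $A_s$ we write $\av A=\frac1T\EE\int_0^TA_s\,ds$. Given a schedule,
$g$ now stands for the function $g_k$ associated with $v_k$ by \eqref{eq:g} when
$s\in I_k$, and for the zero function when $s$ lies in no $I_k$. The same
convention applies to $J$. Inside $\av\cdot$, functions on $V$ are evaluated at
$X_s$. For example,
\begin{equation}\label{eq:yield}
\av{\Delta g}=\frac1T\,\EE\sum_k\int_{I_k}\Delta g_k(X_s)\,ds\geq p\beta,
\end{equation}
because $g_k\geq0$, $g_k(X_s)=0$ for $s\in I_k$, and $g_k=1$ on $\{v_k=1\}$.

\begin{lemma}\label{lem:orth}
Let $\wt\beta\geq\beta\geq K$. Let $g$ come from a $\beta$-schedule and $\wt g$
from a $\wt\beta$-schedule. Then
\[
\av{\cB(g)}\leq C\beta^2,\qquad
\av{\cB(g,\wt g)}\leq C\beta^{3/2}\wt\beta^{1/2}.
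\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dynkin} on $I_k$ to $W=\Gamma(g_k)$ and to $W=J_k^2$, using
parts (ii) and (i) of Lemma~\ref{lem:point}. These functions are nonnegative and
bounded by $C\beta$ and $C\beta^2$ respectively. The boundary terms vanish when
$I_k$ is empty. Summing over $k$ and using Definition~\ref{def:sched}(iii), we get
\begin{equation}\label{eq:diag}
\av{\cB(g)}\leq C\beta^2,\qquad\av{\Gamma(J)}\leq C\beta^3.
\end{equation}
In the same way $\av{\cB(\wt g)}<\infty$, so $\cB(g,\wt g)$ is integrable.

Denote the data of the second schedule by $\wt I_l=[\wt\sigma_l,\wt\tau_l)$ and
$\wt v_l$. Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,1/4]$ and
$\chi=1$ on $[1/2,1]$. At times $s\in I_k\cap\wt I_l$ we split
\[
\wt g_l=\psi+\phi,\qquad\psi=(1-\chi(v_k))\,\wt g_l,\qquad\phi=\chi(v_k)\,\wt g_l.
\]
At all other times $\cB(g,\wt g)=0$, and we put $\psi=\phi=0$. By (a) and (b),
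$\psi,\phi\in\cS(C\wt\beta)$.

For $s\in I_k\cap\wt I_l$ we have $\psi\geq0$, $\psi(X_s)=0$ and
$\psi g_k\equiv0$. So Lemma~\ref{lem:point}(iii) and \eqref{eq:diag} give
\begin{equation}\label{eq:psi}
\av{\cB(\psi,g)}\leq C\wt\beta^{1/2}\av{\Gamma(J)}^{1/2}
\leq C\beta^{3/2}\wt\beta^{1/2}.
\end{equation}

The function $\phi$ vanishes on $\{v_k\leq1/4\}$. Apply Lemma~\ref{lem:dynkin} to
$W=\Gamma(\phi)$ on $I_k\cap\wt I_l$, using Lemma~\ref{lem:point}(ii). If this
interval is nonempty, the boundary term is at most $\Gamma(\phi)(X_\theta)$,
where $\theta=\tau_k\wedge\wt\tau_l$. There are two cases.
\begin{itemize}
\item If $\theta=\tau_k$, we use the bound $\Gamma(\phi)\leq C\wt\beta$. For each
nonempty $I_k$ this case occurs for at most one $l$.
\item If $\theta=\wt\tau_l<\tau_k$, then $v_k(X_\theta)=0$, and
$\Gamma(\phi)(X_\theta)\leq2\beta$ by Lemma~\ref{lem:point}(ii). For each nonempty
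$\wt I_l$ this case occurs for at most one $k$.
\end{itemize}
The expected sum of the boundary terms is therefore at most
$C\wt\beta\cdot\beta T+2\beta\cdot\wt\beta T$. Hence
$\av{\cB(\phi)}\leq C\beta\wt\beta$. Since $\cB$ is positive semidefinite,
\[
\av{\cB(\phi,g)}\leq\av{\cB(\phi)}^{1/2}\av{\cB(g)}^{1/2}
\leq C\beta^{3/2}\wt\beta^{1/2}.
\]
Adding this to \eqref{eq:psi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
Let $g^{(i)}$ come from the $i$-th schedule. Put $S=\sum_ip_i^2$ and
\[
F=\sum_{i=1}^N\frac{p_i}{\beta_i}\,g^{(i)}.
\]
By \eqref{eq:yield}, $\av{\Delta F}\geq S$. By Lemma~\ref{lem:orth},
\[
\av{\cB(F)}\leq C\sum_{i,j}p_ip_j\,2^{-|i-j|/2}\leq CS.
\]
At each time $s$, $F$ is a function on $V$, to which we may apply \eqref{eq:cd}
at the vertex $X_s$. Thus
\[
S^2\leq\av{\Delta F}^2\leq\av{(\Delta F)^2}\leq n\av{\cB(F)}\leq CnS.\qedhere
\]
\end{proof}

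\section{Proof of the main theorem}\label{sec:proof}

We now show that a large eigenvalue produces schedules with a definite yield. Let
$\Omega$ be a finite connected set with $\lambda=\mu_1(\Omega)>0$, and write
$\zeta=\zeta_\Omega$. Let $h$ be the first Dirichlet eigenfunction. Thus $h>0$
and $\Delta h=-\lambda h$ on $\Omega$, and $h=0$ elsewhere. Put
\[
\delta=\frac1{1000n},\qquad L=\log\frac1\delta.
\]
We consider numbers $\alpha>0$ with
\begin{equation}\label{eq:alpha}
2K\leq\alpha\leq\delta^2\lambda/8,
\end{equation}
and put $\ell=L/\alpha$. A vertex $x\in\Omega$ is called \emph{good} if
$\PP_x(\zeta\leq\ell)\leq\delta$. For a function $u$, let
\[
j_u(z)=q\big(z,\{y:u(y)\leq u(z)-\delta\}\big)
\]
be the rate of the jumps from $z$ which lower $u$ by at least $\delta$.

\begin{prop}\label{prop:jump}
Assume \eqref{eq:alpha}. For every good vertex $x$ there is $u\in\cS(\alpha)$
such that
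\[
\EE_x\int_0^\ell j_u(X_s)\,ds\geq\delta.
\]
\end{prop}

\begin{proof}
For $c>0$ define
\[
f=\min\{c\sqrt h,1\},\qquad u=\alpha\int_0^\infty e^{-\alpha t}P_tf\,dt.
\]
By Lemma~\ref{lem:res}, $u\in\cS(\alpha)$ and $\Delta u=\alpha(u-f)$. The value
$u(x)$ is continuous in $c$ and tends to $0$ as $c\to0$. As $c\to\infty$ it tends
to a limit which is at least $(1-e^{-L})\PP_x(\zeta>\ell)\geq(1-\delta)^2$. So we
can choose $c$ such that $u(x)=1/2$.

\emph{Step 1: pointwise estimates on $\Omega$.} Put $a=-\Delta f$. Since
$f^2=\min\{c^2h,1\}$, on $\Omega$ we have
\[
-2fa+2\Gamma(f)=\Delta(f^2)\leq-\lambda f^2\,1_{\{f<1\}}.
\]
As $f>0$ on $\Omega$, it follows that $a\geq0$ and $\Gamma(f)\leq fa$ there, and
that $f\leq2a/\lambda$ wherever $f<1$. We deduce that on $\Omega$
\begin{equation}\label{eq:step1}
f(1-f)\leq\frac{2a}\lambda,\qquad 2\Gamma(u,f)\leq\delta a+j_u.
\end{equation}
The first inequality is clear. For the second, let $z\in\Omega$. If $f(z)<1$,
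then at $z$ we have $\Gamma(f)\leq2a^2/\lambda$, and so
$2\Gamma(u,f)\leq a\sqrt{8\alpha/\lambda}\leq\delta a$. If $f(z)=1$, then
\[
2\Gamma(u,f)(z)=\sum_yq(z,y)\big(u(z)-u(y)\big)\big(1-f(y)\big)
\leq\delta a(z)+j_u(z).
\]

Let $\theta=\zeta\wedge\ell$. Since $0\leq f\leq1$, Dynkin's formula gives
\begin{equation}\label{eq:a}
\EE_x\int_0^\theta a(X_s)\,ds\leq1.
\end{equation}

\emph{Step 2: the Bochner inequality.} By \eqref{eq:cd}, the equation
$\Delta u=\alpha(u-f)$, and $\alpha\geq2K$,
\[
\Delta\Gamma(u)-\alpha\Gamma(u)\geq\frac{2\alpha^2}n(u-f)^2-2\alpha\Gamma(u,f).
\]
Apply Dynkin's formula to $e^{-\alpha s}\Gamma(u)$ on $[0,\theta]$. Because $x$ is
good,
\[
\EE_x\big[e^{-\alpha\theta}\Gamma(u)(X_\theta)\big]
\leq\alpha\big(e^{-L}+\PP_x(\zeta\leq\ell)\big)\leq2\alpha\delta.
\]
Dividing by $\alpha$ and using \eqref{eq:step1} and \eqref{eq:a}, we obtain
\begin{equation}\label{eq:step2}
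\frac{2\alpha}n\,\EE_x\int_0^\theta e^{-\alpha s}(u-f)^2(X_s)\,ds
\leq3\delta+\EE_x\int_0^\ell j_u(X_s)\,ds.
\end{equation}

\emph{Step 3: a lower bound for the left hand side.} For a time of order
$1/\alpha$, the function $u$ stays near $1/2$ along the walk, while $f$ is mostly
near $0$ or $1$. To use this, note that
$(f-\frac12)^2\leq2(u-f)^2+2(u-\frac12)^2$, that is,
\[
(u-f)^2\geq\frac18-\frac12f(1-f)-\Big(u-\frac12\Big)^2.
\]
Since $\Delta(u-\frac12)^2\leq3\alpha$ and $u(x)=\frac12$, we have
$\EE_x(u(X_s)-\frac12)^2\leq3\alpha s$. Put $t_0=1/(24\alpha)$, so that
$t_0\leq\ell$. By \eqref{eq:step1}, \eqref{eq:a} and \eqref{eq:alpha},
\[
\alpha\,\EE_x\int_0^{\zeta\wedge t_0}(u-f)^2(X_s)\,ds
\geq\frac{1-\delta}{192}-\frac{\delta^2}8-\frac1{384}\geq\frac1{400}.
\]
So the left hand side of \eqref{eq:step2} is at least
$\frac2n\cdot\frac{e^{-1/24}}{400}\geq\frac1{250n}=4\delta$. The proposition
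follows.
\end{proof}

\begin{prop}\label{prop:sched}
There is a universal constant $A\geq1$ with the following property. Let $X$ start
at $o\in\Omega$, and suppose that $\PP_o(\zeta>T)\geq1/2$. If $\alpha$ satisfies
\eqref{eq:alpha} and $\alpha\geq8L/(\delta T)$, then for $\beta=A\alpha/\delta^2$
there is a $\beta$-schedule with yield
\[
p\geq\frac{\delta^3}{8AL}.
\]
\end{prop}

\begin{proof}
Consider the time windows $[i\ell,(i+1)\ell)$ for
$0\leq i<M=\lfloor T/\ell\rfloor$. Call a window good if $X_{i\ell}$ is a good
vertex. By the Markov property,
\[
\delta\,\PP_o(\zeta>i\ell,\ X_{i\ell}\text{ is not good})
\leq\PP_o(i\ell<\zeta\leq(i+1)\ell).
\]
The right hand sides add up to at most $1$. Since $T/\ell\geq8/\delta$, the
expected number of good windows is at least
\begin{equation}\label{eq:good}
\frac M2-\frac1\delta\geq\frac T{8\ell}.
\end{equation}

In a good window, let $u$ be the function which Proposition~\ref{prop:jump}
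attaches to $X_{i\ell}$. We cut the window into consecutive intervals
$[\sigma,\tau)$, the first of which starts at $i\ell$, by the rule
\[
\tau=\inf\{s\geq\sigma:|u(X_s)-u(X_\sigma)|\geq\delta/3\}\wedge(i+1)\ell.
\]
Finitely many of these intervals cover the window, because $X$ makes finitely
many jumps in it. In the other windows all intervals are declared empty. Fix a
smooth $\Phi:\R\to[0,1]$ with $\Phi=0$ on $(-\infty,1/3]$ and $\Phi=1$ on
$[2/3,\infty)$. To the interval $[\sigma,\tau)$ we attach the function
\[
v=\Phi\Big(\frac{u(X_\sigma)-u}{\delta}\Big).
\]
By (a), $v\in\cS(\beta)$ if $A$ is large enough. For $s\in[\sigma,\tau)$ we have
$v(X_s)=0$, and $v(y)=1$ whenever $u(y)\leq u(X_s)-\delta$. Hence
\begin{equation}\label{eq:rate}
q(X_s,\{v=1\})\geq j_u(X_s).
\end{equation}

Next we count the intervals. We have $\Delta(u-b)^2\leq4\alpha$ for every
constant $b\in[0,1]$. Taking $b=u(X_\sigma)$ in Lemma~\ref{lem:dynkin}, we get
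\[
\frac{\delta^2}9\,\PP_o\big(\sigma<\tau<(i+1)\ell\big)\leq4\alpha\,\EE_o(\tau-\sigma).
\]
In each window at most one nonempty interval ends at $(i+1)\ell$. So the expected
number of nonempty intervals is at most $36\alpha T/\delta^2+T/\ell$. This is at
most $\beta T$ if $A\geq37$. We have therefore built a $\beta$-schedule.

By \eqref{eq:rate}, the Markov property, Proposition~\ref{prop:jump} and
\eqref{eq:good}, its yield is at least
$(\beta T)^{-1}\cdot\delta\cdot T/(8\ell)=\delta^3/(8AL)$.
\end{proof}

Combining the schedules with the Bessel inequality gives the estimate from which
all our upper bounds follow.

\begin{thm}\label{thm:key}
Let $\Omega$ be finite, and suppose that $\PP_o(\zeta_\Omega>T)\geq1/2$ for some
$o\in\Omega$ and $T>0$. Then
\[
\mu_1(\Omega)\leq\exp(Cn^7\log^2n)\Big(K+\frac1T\Big).
\]
\end{thm}

\begin{proof}
Replacing $\Omega$ by the connected component of $o$ does not change the exit
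time and does not decrease $\mu_1$. So we may assume that $\Omega$ is connected,
and that $\lambda=\mu_1(\Omega)>0$. Put $\alpha_0=2K+8L/(\delta T)$, and suppose
that $\lambda\geq8\delta^{-2}2^N\alpha_0$ for an integer $N\geq1$. Then
Proposition~\ref{prop:sched} applies to $\alpha=2^i\alpha_0$ for
$i=1,\dots,N$. The numbers $\beta_i=2^iA\alpha_0/\delta^2$ satisfy the hypotheses
of Theorem~\ref{thm:bessel}, so
\[
N\Big(\frac{\delta^3}{8AL}\Big)^2\leq Cn.
\]
Thus $N\leq Cn^7\log^2n$. Taking for $N$ the first integer above this bound, we
conclude that $\lambda<8\delta^{-2}2^N\alpha_0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exit} and Theorem~\ref{thm:key}, if $r\geq0$ vanishes at some
vertex, $\Gamma(r)\leq1$, and $\{r<R\}$ is finite, then
\begin{equation}\label{eq:level}
\mu_1(\{r<R\})\leq C_n(K+R^{-2}).
\end{equation}
Here $C_n=\exp(Cn^7\log^2n)$ with a larger $C$. We fix $C_n$ so that it is also
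at least twice the constant in Theorem~\ref{thm:key}. As $\rho$ is intrinsic, the
function $r=\rho(x,\cdot)$ satisfies $\Gamma(r)\leq1/2$. This proves
\eqref{eq:main}.

Let $G$ be infinite and fix $R$. Since all balls are finite, there are infinitely
many pairwise disjoint balls of radius $R$. Their normalized first Dirichlet
eigenfunctions are orthonormal in $\ell^2(V,m)$, and each has energy at most
$C_n(K+R^{-2})$. Hence $\mu_e(G)\leq C_n(K+R^{-2})$.

Let $\Pi$ be an infinite component of $V\setminus S$, with $S$ finite. Choose
$x\in\Pi$ with $B_R(x)\cap S=\emptyset$. The walk started at $x$ cannot leave
$\Pi$ before it leaves $\{\rho(x,\cdot)<R\}$. So Lemma~\ref{lem:exit} and
Theorem~\ref{thm:key} apply to $\Pi\cap\{\rho(x,\cdot)<R\}$, and give
$\mu_1(\Pi)\leq C_n(K+R^{-2})$. Now let $R\to\infty$ in both estimates.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{coro:exit}]
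Let finite sets $\Omega_k$ increase to $\Omega$. Then
$\mu_1(\Omega_k)\to\mu_1(\Omega)$, and $T(\Omega_k)\to T(\Omega)$ because $X$ does
not explode. So we may assume that $\Omega$ is finite. We may also assume
$\Omega\neq V$, as otherwise $\mu_1(\Omega)=0$ and $T(\Omega)=\infty$.

The function $\psi(x)=\EE_x\zeta_\Omega$ satisfies $\Delta\psi=-1$ on $\Omega$.
Pairing this with a nonnegative first eigenfunction $h$ gives
$\sum hm=\mu_1(\Omega)\sum h\psi m$, and the lower bound follows.

If $\PP_x(\zeta_\Omega>T)<1/2$ for all $x\in\Omega$, then $T(\Omega)\leq2T$ by the
Markov property. Hence Theorem~\ref{thm:key} applies for every $T<T(\Omega)/2$,
which gives the upper bound.
\end{proof}

For the other two corollaries we use the following fact. If
$\Omega_0,\dots,\Omega_k$ are disjoint nonempty subsets of a finite graph, then
\begin{equation}\label{eq:minmax}
\lambda_k\leq2\max_i\mu_1(\Omega_i).
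\end{equation}
Indeed, every edge meets at most two of the sets. So the energy of a sum of
functions supported in the different $\Omega_i$ is at most twice the sum of their
energies, and the min-max principle applies.

\begin{proof}[Proof of Corollary~\ref{coro:finite}]
Take a path joining two vertices $x,y$ with $\rho(x,y)=D$. Along it,
$\rho(x,\cdot)$ changes by at most $s$ in each step. So there are vertices
$x_0,\dots,x_k$ with $|\rho(x,x_i)-iD/k|\leq s/2$. Their mutual distances are at
least $D/k-s\geq D/(2k)$, and the balls $B_{D/(5k)}(x_i)$ are disjoint. Apply
\eqref{eq:main} and \eqref{eq:minmax}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:mix}]
Testing with an eigenfunction shows that the largest total variation distance
from equilibrium at time $t$ is at least $\frac12e^{-\lambda_1t}$. This is the
first inequality. By \eqref{eq:rev}, the oscillation of $P_t1_S$ is at most
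$D_\Gamma/\sqrt{8t}$ for every $S\subset V$, which gives the second.

For the third, choose $f$ with $\Gamma(f)\leq1$ and $\max f-\min f=D_\Gamma$.
Apply \eqref{eq:level} with $R=D_\Gamma/2$ to $r=f-\min f$ and to $r=\max f-f$.
The two sets are disjoint, so \eqref{eq:minmax} gives
$\lambda_1\leq8C_n/D_\Gamma^2$.
\end{proof}

\section{Examples}\label{sec:ex}

The first example is a strongly biased walk on $\Z$ with jumps on $N+1$ scales.
Symmetric kernels with sparse support were studied in \cite{SWZ1}.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(i)]
Let $N=\lfloor(n-10)/9\rfloor$, $\theta=3/4$ and $\Lambda=4\theta^{-N}$. On
$V=\Z$ put
\[
m_x=\Lambda^x,\qquad w_{x,x+2^k}=\theta^k\Lambda^x\quad(0\leq k\leq N).
\]
The rates $q(x,x+i)=q_i$ do not depend on $x$. They are $q_{2^k}=\theta^k$ and
$q_{-2^k}=\theta^k\Lambda^{-2^k}$. Since $\Delta$ commutes with translations, we
have for $f(0)=0$
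\[
\Gamma_2(f)(0)=\frac14\sum_{i,j}q_iq_j\big(f(i+j)-f(i)-f(j)\big)^2.
\]
Put $a_k=\theta^kf(2^k)$, $e_k=a_k-\frac23a_{k+1}$ and
$b=\sum_kq_{-2^k}f(-2^k)$. The terms with $i=j=2^k$ give
$\sum_{k<N}e_k^2\leq\Gamma_2(f)(0)$. Since $\sum_kq_{-2^k}\leq\theta^N$, we also
have $a_N^2+b^2\leq2\theta^N\Gamma(f)(0)$. Iterating $a_k=e_k+\frac23a_{k+1}$,
\[
|\Delta f(0)|=\Big|\sum_{k\leq N}a_k+b\Big|\leq3\sum_{k<N}|e_k|+3|a_N|+|b|.
\]
By the Cauchy-Schwarz inequality,
\[
(\Delta f)^2\leq(9N+10)\big(\Gamma_2(f)+2\theta^N\Gamma(f)\big).
\]
So $G$ satisfies $\CD(-K,n)$ with $K=2\theta^N$.

On the other hand, the positive function $h(x)=\Lambda^{-x/2}$ satisfies
\[
-\frac{\Delta h}h=\sum_{k\leq N}\theta^k\big(1-\Lambda^{-2^{k-1}}\big)^2\geq\frac14.
\]
By the ground state representation, $\mu_1(G)\geq1/4$. Therefore
$\mu_1(G)/K\geq\frac18(4/3)^N\geq\frac1{15}e^{n/32}$. Finally, $\Deg$ is constant.
Multiplying $m$ by this constant makes the Laplacian normalized and leaves
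$\mu_1(G)/K$ unchanged.
\end{proof}

The second example is a ladder on which the walk moves outwards and slows down
geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(ii)]
Let $\varepsilon>0$ be a small universal constant. Choose $M_k\geq1$ with
$M_{k+1}\geq\varepsilon^{-3}M_k$ and $M_k\geq U(3\cdot2^{(k+1)/2})$. The graph has
two vertices $x_k,y_k$ on each level $k\geq0$, and
\begin{gather*}
m_{x_k}=2^kM_k,\qquad m_{y_k}=2^k,\\
w_{x_kx_{k+1}}=M_k,\qquad w_{y_kx_{k+1}}=1,\qquad
w_{y_kx_k}=\varepsilon,\qquad w_{y_ky_{k+1}}=\varepsilon^2.
\end{gather*}
For $z$ on level $k$, put $r(z,y)=2^kq(z,y)$ and $z^+=x_{k+1}$. Then
$r(z,z^+)=1$. There are at most three other neighbours $y$, and each has
$r(z,y)\leq\varepsilon$. In particular $1\leq2^k\Deg(z)\leq1+3\varepsilon$.

\emph{Curvature.} Let $z$ be on level $k$ and $f(z)=0$. By \eqref{eq:id},
\begin{align*}
4\Gamma_2(f)(z)=2(\Delta f(z))^2+\sum_yq(z,y)\Big[&\sum_{y'}q(y,y')\big(f(y')-2f(y)\big)^2\\
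&-\big(\Deg(z)+\Deg(y)\big)f(y)^2\Big].
\end{align*}
Multiply by $4^k$, and keep only $y'=y^+$ in the inner sum. Put
\[
a=f(x_{k+1}),\qquad c=f(x_{k+2}),\qquad Q=\sum_{y\neq z^+}r(z,y)f(y)^2.
\]
Since $|2^k\Delta f(z)-a|\leq\sqrt{3\varepsilon Q}$, the first term contributes at
least $2a^2-C\sqrt\varepsilon\,(a^2+Q)$. The neighbour $y=z^+$ contributes at
least $\frac12(c-2a)^2-(\frac32+C\varepsilon)a^2$. For any other neighbour $y$,
let $t=2^kq(y,y^+)\in\{\frac12,1,2\}$. Its bracket, multiplied by $2^k$, is at
least
\[
t\big(f(y^+)-2f(y)\big)^2-(1+t+C\varepsilon)f(y)^2
\geq\Big(\frac14-C\varepsilon\Big)f(y)^2-64f(y^+)^2.
\]
For these neighbours $y^+\in\{z,x_{k+1},x_{k+2}\}$, except when $z=y_k$ and
$y=y_{k-1}$. In that case $y^+=x_k$, and
$r(z,y)f(y^+)^2=\varepsilon^2f(x_k)^2\leq\varepsilon Q$. So
$\sum_{y\neq z^+}r(z,y)f(y^+)^2\leq\varepsilon(a^2+c^2+Q)$. Altogether, for small
$\varepsilon$,
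\[
4^{k+1}\Gamma_2(f)(z)\geq\frac{(c-2a)^2}2+\frac{a^2}2+\frac Q4
-C\sqrt\varepsilon\,(a^2+c^2+Q)\geq\frac{a^2+Q}5.
\]
Also $4^k(\Delta f(z))^2\leq(1+3\varepsilon)(a^2+Q)\leq\frac54(a^2+Q)$. This proves
$\CD(0,25)$.

\emph{Volume.} Every intrinsic metric satisfies $\rho(x_k,x_{k+1})\leq2^{k/2}$,
and hence $\rho(x_0,x_k)\leq3\cdot2^{k/2}$. If
$3\cdot2^{k/2}\leq R\leq3\cdot2^{(k+1)/2}$, then $m(B_R(x_0))\geq M_k\geq U(R)$.

\emph{A positive harmonic function.} Put $\varphi(x_k)=0$ and
$\varphi(y_k)=\varphi_k$, where $\varphi_{-1}=\varphi_0=1$ and
\[
\varphi_{k+1}-\varphi_k=\varphi_k-\varphi_{k-1}+(1+\varepsilon)\varepsilon^{-2}\varphi_k.
\]
Then $\Delta\varphi(y_k)=0$ for all $k\geq0$, and by induction
$\varepsilon^{-2k}\leq\varphi_k\leq(2\varepsilon^{-2})^k$. Since
$M_k\geq\varepsilon^{-3k}$,
\[
0\leq\Delta\varphi(x_k)\leq\frac{2^{1-k}\varphi_k}{M_k}\leq2\varepsilon^k\leq2\cdot4^{-k}.
\]
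Let $\psi$ be equal to $2^{-k}$ on level $k$. There
$\Delta\psi\leq4^{-k}(3\varepsilon-\frac12)\leq-\frac14\cdot4^{-k}$. So $\varphi$ is
subharmonic and $\varphi+8\psi$ is superharmonic. Solve the Dirichlet problem
with boundary values $\varphi$ on the first $k$ levels. By the maximum principle
the solutions lie between $\varphi$ and $\varphi+8\psi$, so a subsequence
converges to a harmonic function $u\geq\varphi$. Then $u+1$ is positive, harmonic
and unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives},
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985,
177--206.

\bibitem{BHLLMY} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi and S.-T. Yau,
\emph{Li-Yau inequality on graphs}, J. Differential Geom. 99 (2015), 359--405.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its
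geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{Wang's log-Harnack inequality for
Markov chains and its applications}, arXiv:2611.02010.

\bibitem{FLW} R. L. Frank, D. Lenz and D. Wingert, \emph{Intrinsic metrics for
non-local symmetric Dirichlet forms and applications to spectral theory},
J. Funct. Anal. 266 (2014), 4765--4808.

\bibitem{GHH} Q. Guo, X. Huang and Y. C. Huang, \emph{Nonnegative Bakry-\'Emery
curvature on bounded-degree graphs implies volume doubling and Poincar\'e
inequalities}, arXiv:2607.15522.

\bibitem{Hua} B. Hua, \emph{Liouville theorem for bounded harmonic functions on
manifolds and graphs satisfying non-negative curvature dimension condition},
Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{HuaLin} B. Hua and Y. Lin, \emph{Stochastic completeness for graphs with
curvature dimension conditions}, Adv. Math. 306 (2017), 279--302.

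\bibitem{HuaLu} B. Hua and Z. Lu, \emph{Graphs with positive spectrum}, arXiv
preprint, 2020.

\bibitem{LW01} P. Li and J. Wang, \emph{Complete manifolds with positive
spectrum}, J. Differential Geom. 58 (2001), 501--534.

\bibitem{LW02} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum,
II}, J. Differential Geom. 62 (2002), 143--162.

\bibitem{LinLiu} Y. Lin and S. Liu, \emph{Equivalent properties of CD inequalities
on graphs}, arXiv preprint, 2015.

\bibitem{LinYau} Y. Lin and S.-T. Yau, \emph{Ricci curvature and eigenvalue
estimate on locally finite graphs}, Math. Res. Lett. 17 (2010), 343--356.

\bibitem{LMP} S. Liu, F. M\"unch and N. Peyerimhoff, \emph{Bakry-\'Emery curvature
and diameter bounds on graphs}, Calc. Var. Partial Differential Equations 57
(2018).

\bibitem{Munch} F. M\"unch, \emph{Li-Yau inequality under $CD(0,n)$ on graphs},
arXiv:1909.10242.

\bibitem{PR} H. Pajot and E. Russ, \emph{Infinite graphs satisfying the
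Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and
applications to geometric analysis}, preprint, 2025.

\bibitem{Salez} J. Salez, \emph{Sparse expanders have negative curvature},
Geom. Funct. Anal. 32 (2022), 1486--1513.

\bibitem{SWZ1} A. Spener, F. Weber and R. Zacher, \emph{Curvature-dimension
inequalities for non-local operators in the discrete setting}, arXiv:1903.00517.

\bibitem{SWZ2} A. Spener, F. Weber and R. Zacher, \emph{The fractional Laplacian
has infinite dimension}, arXiv:1903.00521.

\bibitem{Yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian
manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
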